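\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\bT}{\mathbf T}
\newcommand{\oT}{\overline T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\fP}{\mathfrak P}
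\newcommand{\fa}{\mathfrak a}
\newcommand{\RG}{R\Gamma}
\newcommand{\LBDP}{\mathcal L^{\mathrm{BDP}}_\wp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cchar}{char}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Anticyclotomic main conjectures via Cramer's rule]
{Anticyclotomic main conjectures for modular forms\\ via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $p$-ordinary newform of even weight $k\geq4$ and square-free level, and let $K$ be an imaginary quadratic field. We give a short proof of the theorems of Longo--Pati--Vigni on the definite and the indefinite anticyclotomic main conjectures for $f$ over $K$. Once the local conditions at finitely many admissible primes are relaxed, all the relevant Selmer groups are presented by square submatrices of a single matrix, and Cramer's rule compares their determinants with theta elements. In the indefinite case $p$ may be inert in $K$, and we prove that the Heegner class is not torsion. One further minor gives the Iwasawa--Greenberg main conjecture.
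\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $K$ an imaginary quadratic field. Bertolini and Darmon showed in \cite{BD} how level raising bounds the Selmer group of an elliptic curve over the anticyclotomic $\Z_p$-extension $K_\infty$ of $K$. Howard recast their method as the theory of bipartite Euler systems and gave a criterion for the bound to be sharp (\cite{How}). After W.~Zhang brought the Skinner--Urban theorem into this method (\cite{Zh}), main conjectures for elliptic curves were proved by Burungale--Castella--Kim (\cite{BCK}) and Bertolini--Longo--Venerucci (\cite{BLV}). In higher weight, one divisibility is due to Chida--Hsieh (\cite{CH2}, completed in \cite{KPW}) and to Longo--Vigni (\cite{LV}). The equalities are the main results of Longo--Pati--Vigni (\cite{LPV}), who apply Howard's theory to an extension of the reciprocity laws of Chida and Wang (\cite{Chi}, \cite{Wa}). Our aim is to give a simpler proof of these equalities. We take definitions from \cite{LPV}, but none of its results.

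Let $f\in S_k(\Gamma_0(N))$ be a newform, with $k\geq4$ even and $N$ square-free. Suppose that $N=MD$, where the prime factors of $M$ split in $K$ and those of $D$ are inert. A square-free integer is \emph{definite} if it has an odd number of prime factors, and \emph{indefinite} otherwise. Let $\cO$ be the completion of the ring of integers of the Hecke field of $f$ at a prime $\mathfrak p\mid p$. Let $T$ be a stable $\cO$-lattice in the self-dual Galois representation of $f$, with reduction $\oT$, and put $A=T\otimes\Q_p/\Z_p$. Set
\[
\Lambda=\cO[\![\Gal(K_\infty/K)]\!],\qquad \cS=\Sel(K_\infty,T),\qquad \cX=\Sel(K_\infty,A)^\vee
\]
(see \S\ref{selmer}). In Section \ref{Lfunctions} we recall the $p$-adic $L$-function $\mathcal L_{\mathfrak p}(f)\in\Lambda$, for $D$ definite, and the Heegner class $\kappa_\infty\in\cS$, for $D$ indefinite. Assumption \ref{ass} below is in force throughout.

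\begin{itheorem}[Definite IMC]\label{A}
If $D$ is definite, then $\cS=0$, the $\Lambda$-module $\cX$ is torsion and $\cchar_\Lambda(\cX)=(\mathcal L_{\mathfrak p}(f))$.
\end{itheorem}

\begin{itheorem}[Indefinite IMC]\label{B}
If $D$ is indefinite, then $\cS$ and $\cX$ have rank $1$ over $\Lambda$, the class $\kappa_\infty$ is not torsion and
\[
\cchar_\Lambda(\cX_{\mathrm{tors}})=\cchar_\Lambda(\cS/\Lambda\kappa_\infty)^2.
\]
\end{itheorem}

When $p=\wp\bar\wp$ splits in $K$, define $\cX_{\emptyset,0}$ like $\cX$, with no condition at $\wp$ and the zero condition at $\bar\wp$. Let $\LBDP\in\Lambda^{\mathrm{unr}}=\Lambda\widehat\otimes\widehat\Z_p^{\mathrm{unr}}$ be the square-root $p$-adic $L$-function of Bertolini--Darmon--Prasanna and Brooks.

\begin{itheorem}[Iwasawa--Greenberg IMC]\label{C}
If $D$ is indefinite and $p$ splits in $K$, then $\cX_{\emptyset,0}$ is torsion and $\cchar_\Lambda(\cX_{\emptyset,0})\Lambda^{\mathrm{unr}}=(\LBDP)^2$.
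\end{itheorem}

These are Theorems A, B and C of \cite{LPV}, normalized as in Sections 6 and 7 of that paper. For $p$ inert, \cite{LPV} assumes in Theorem \ref{B} that $\kappa_\infty$ is not torsion.

Here is the idea. Modulo a power of $\mathfrak p$, relaxing the Selmer conditions at $r$ suitable primes gives a free module of rank $r$. Localization at these primes is a $2r\times r$ matrix, whose image is isotropic by global reciprocity. Choosing one of the two rows at each prime gives minors $d_S$, indexed by the subsets $S$ of $\{1,\dots,r\}$. Level raising attaches theta elements $\theta_S$ to half of these subsets. Cramer's rule and the reciprocity laws show that $\theta_S^2/d_S$ is independent of $S$ up to units. This ratio is integral because the $d_S$ have no common factor, and a single well-chosen $S$ shows that it is a unit.

This argument replaces the structure, freeness and rigidity theorems for bipartite Euler systems, as well as the control theorem and the asymptotic length computations at height one primes. The parity result that \cite{LPV} draws from \cite{LPV2} is not needed. We also reprove the reciprocity laws on the Shimura curves themselves, where one localization sequence does the work of the weight spectral sequences of Kuga--Sato varieties. The substantial results that we quote for Theorems \ref{A} and \ref{B} are stated in Theorems \ref{geometry} and \ref{inputs}. They are inputs of \cite{LPV} too, with two exceptions: the classical theorems on optimal and non-optimal levels, and the Chida--Hsieh theorem on $\mu$-invariants, of which \cite{LPV} needs only the consequence $\mathcal L_{\mathfrak p}(f)\neq0$.

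Several devices are borrowed. The reciprocity laws are those of Bertolini--Darmon, Chida and Wang. The symmetric pairing is Howard's, and the appeal to a form with trivial Selmer group is Zhang's. Presenting Selmer groups by means of a free relaxed module is familiar from Stark systems (\cite{MR}; see \cite{MS} for the link with Selmer complexes). Our passage to the limit is a form of Taylor--Wiles patching, which Sweeting applied to bipartite Euler systems (\cite{Sw}), and our comparison modulo $\mathfrak p$ is in the manner of Greenberg--Vatsal (\cite{GV}).

The hypotheses are those of \cite[Assumption 1.1]{LPV}. Write $-D_K$ for the discriminant of $K$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item $p\nmid ND_K$, $p>k+1$, $\#(\F_p^\times)^{k-1}>5$ and $f$ is ordinary at $\mathfrak p$.
\item The image of the $p$-adic representation of $f$ contains all the integral matrices with determinant in $(\Z_p^\times)^{k-1}$. In particular, $\oT$ is absolutely irreducible over every abelian extension of $\Q$.
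\item $\oT$ ramifies at each $q\mid M$ with $q\equiv1\pmod p$, at each $q\mid D$ with $q\equiv\pm1\pmod p$, and at one prime factor of $N$ at least.
\item $p$ does not divide the index of $\Z[a_n(f):n\geq1]$ in its normalization. Moreover, $a_p(f)\not\equiv1\pmod{\mathfrak p}$, and $a_p(f)\not\equiv-1\pmod{\mathfrak p}$ if $p$ is inert.
\end{enumerate}
\end{assumption}

\subsection*{Notation and conventions}
Let $\pi$ be a uniformizer of $\cO$ and $\F=\cO/\pi$. Given $n\geq1$, put $R=\Lambda/\pi^n$. We write $a\sim b$ for equality up to a unit of the ambient ring, and $*$ for the involution of $\Lambda$ that inverts group elements. Put $\bT=T\otimes_\cO\Lambda$, so that $H^1(K,\bT)=\varprojlim H^1(K_j,T)$, where the $K_j$ are the layers of $K_\infty$. Pontryagin duals carry the contragredient action, and tensor products of complexes are derived. An inert prime other than $p$ splits completely in the ring class fields $K[p^m]$. A prime $v\mid M$ has a Frobenius $\sigma_v\in\Gal(K_\infty/K)$ of infinite order. Finally, $M=M_0M_1$, where $M_0$ is the product of the $q\mid M$ at which $\oT$ ramifies.

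\section{Preliminaries on quaternion algebras}

In this section $\Delta$ is a square-free multiple of $D$, prime to $p$, all of whose prime factors are inert in $K$. We embed $K$ in the quaternion algebra $B$ of discriminant $\Delta$ and fix an Eichler order of level $M$ containing $\cO_K$.

\subsection{Shimura curves and Shimura sets}
Let $X_\Delta$ be the associated Shimura curve over $\Q$ if $\Delta$ is indefinite, and the associated finite class set if $\Delta$ is definite. We treat $X_\Delta$ as a stack. Equivalently, one adds an auxiliary level structure whose covering group has order prime to $p$, and takes coinvariants under that group. The representation $L_k=\Sym^{k-2}\cO^2\otimes\det^{1-k/2}$ of $\mathrm{PGL}_2(\Z_p)$ defines a lisse sheaf $\cF$ on $X_\Delta$, whose fibre at a point represented by $b\in\widehat B^\times$ is the lattice $b_pL_k$. A \emph{cycle} is a finite sum of pairs $(P,w)$, with $P$ a geometric point and $w\in\cF_P$.

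Let $\TT_\Delta$ be the $\cO$-algebra generated by the $T_q$ for $q\nmid M\Delta$ and the $U_q$ for $q\mid M$. Each of them acts as $q^{k/2-1}$ times the usual correspondence. The eigenvalues of $f$ modulo $\pi$ define a maximal ideal $\mathfrak m$. For $\Delta$ definite, let $\MM_\Delta$ be the module of cycles; its dual is the module of quaternionic forms of weight $k$. For $\Delta$ indefinite, put
\[
\HH_\Delta=H^1(X_{\Delta,\overline\Q},\cF(1))_{\mathfrak m}.
\]
When $\Delta=1$ we use the open modular curve; the cusps do not contribute at $\mathfrak m$.

As $L_k/\pi$ is a non-trivial irreducible representation of $\mathrm{SL}_2(\F_p)$, the geometric cohomology of $\cF$ is torsion-free and concentrated in degree $1$. Thus the class in $H^2(X_{\Delta,E},\cF(1))$ of a cycle $Z$ rational over a field $E$ gives an element
\[
\AJ(Z)\in H^1(E,\HH_\Delta).
\]
The map $\AJ$ commutes with Hecke operators, Galois conjugation and traces.

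\begin{definition}
An \emph{eigenform of level $\Delta$ modulo $\pi^n$} is an $\cO$-linear surjection
\[
\psi:\MM_\Delta\longrightarrow\cO/\pi^n\qquad\text{or}\qquad\psi:\HH_\Delta\longrightarrow T/\pi^n
\]
on which $\TT_\Delta$ acts with the eigenvalues of $f$. In the second case $\psi$ is required to be $G_\Q$-equivariant.
\end{definition}

The Jacquet--Langlands transfer of $f$ gives such a surjection $\psi_f$ of level $D$ onto $\cO$ or $T$. It is unique up to $\cO^\times$.

\subsection{CM cycles}\label{cm}
Choose $g_m\in B_p^\times$, for $m\geq0$, so that the corresponding vertices of the Bruhat--Tits tree form a path and the $m$-th vertex has conductor $p^m$. Let $P_m$ be the CM point of $X_\Delta$ represented by $g_m$. The group $\Gal(K[p^m]/K)$ acts through left multiplication by $\widehat K^\times$; this is Shimura's reciprocity law if $\Delta$ is indefinite, and a definition otherwise. We make the same local choices at the primes dividing $Mp$ for all $\Delta$. By Skolem--Noether, the identifications of local algebras that this requires are unique up to $\widehat K^\times$, so they affect the sequence $(P_m)$ only by a Galois conjugation.

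Let $w_K\in L_k$ be the $(k/2-1)$-th power of $\sqrt{-D_K}\in\mathfrak{sl}_2(\cO)=\Sym^2\cO^2\otimes\det^{-1}$. It is fixed by $K_p^\times$, and $p^{m(k/2-1)}w_K$ is a primitive vector of $g_mL_k$. Put
\[
Z_m=\bigl(P_m,\,p^{m(k/2-1)}w_K\bigr).
\]
For $m\geq1$, the neighbours of the $m$-th vertex are the $(m-1)$-th vertex and the $p$ conjugates of the $(m+1)$-th. Therefore
\begin{equation}\label{norm}
T_pZ_m=\mathrm{Tr}_{K[p^{m+1}]/K[p^m]}Z_{m+1}+p^{k-2}Z_{m-1}.
\end{equation}

For $\Delta$ indefinite, $p^{m(k/2-1)}w_K$ is the class of the Heegner cycle in the fibre over $P_m$ of the Kuga--Sato variety, up to a unit independent of $m$. So $\AJ(Z_m)$ is the usual Abel--Jacobi image of that cycle (\cite[Ch.~II]{Nek1}, \cite[\S\S7--8]{Chi}). In particular it is crystalline, that is, it lies in $H^1_f$, at the primes above $p$ (\cite[Theorem 3.1]{Nek2}).

\section{$p$-adic $L$-functions and Heegner classes}\label{Lfunctions}

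Let $\alpha$ be the unit root of $t^2-a_p(f)t+p^{k-1}$ and put $z_m=\alpha^{-m}(Z_m-p^{k-2}\alpha^{-1}Z_{m-1})$. By \eqref{norm}, the $z_m$ become trace-compatible after applying an eigenform $\psi$. If $\Delta$ is definite, let $\theta(\psi)$ be the image in $R$ of
\[
\varprojlim_m\sum_{\sigma\in\Gal(K[p^m]/K)}\psi(z_m^\sigma)\,\sigma^{-1}.
\]
If $\Delta$ is indefinite, the corestrictions of the classes $\psi(\AJ(z_m))$ to the fields $K_j$ define
\[
\kappa(\psi)\in H^1(K,\bT/\pi^n).
\]
The same formulas apply to $\psi_f$, and up to units they give the objects of \cite{CH1} and \cite{LPV}:
\[
\theta(f)=\theta(\psi_f),\qquad\mathcal L_{\mathfrak p}(f)=\theta(f)\theta(f)^*,\qquad\kappa_\infty=\kappa(\psi_f).
\]

\section{Explicit reciprocity laws}

\subsection{Galois representations}\label{galois}
For $q\mid Np$ there is an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{\Q_q}$-modules with $T^\pm$ free of rank $1$. If $q\mid N$, then $T^+=T^{I_q}\simeq T^-(1)$, and $T^-$ is unramified with Frobenius eigenvalue $\epsilon_q=q^{1-k/2}a_q(f)=\pm1$. If $q=p$, then inertia acts on $T^+$ and $T^-$ by $\chi_{\mathrm{cyc}}^{k/2}$ and $\chi_{\mathrm{cyc}}^{1-k/2}$. Modulo $\pi$ these characters are distinct and non-trivial, and they remain so over every $K_j$. Hence
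\begin{equation}\label{atp}
H^0(K_v,\oT^\pm)=H^2(K_v,\oT^\pm)=0\qquad(v\mid p).
\end{equation}

A prime $\ell\nmid Np$ is \emph{$n$-admissible} if it is inert in $K$, $p\nmid\ell^2-1$, and $\ell^{1-k/2}a_\ell(f)\equiv\epsilon_\ell(\ell+1)\pmod{\pi^n}$ for a sign $\epsilon_\ell$. Then $T=T^+\oplus T^-$ over $\Q_\ell$, with Frobenius eigenvalues congruent to $\epsilon_\ell\ell$ and $\epsilon_\ell$. In all three cases, a local class is called \emph{ordinary} if it comes from $T^+$.

For such an $\ell$ we have $T/\pi^n\simeq(\cO/\pi^n)(1)\oplus\cO/\pi^n$ over $K_\ell$. So the $R$-modules $H^i(K_\ell,\bT/\pi^n)$ are free of ranks $1,2,1$ for $i=0,1,2$, and there are coordinates
\[
(\partial_\ell,v_\ell):H^1(K_\ell,\bT/\pi^n)\xrightarrow{\ \simeq\ }R^2
\]
such that $\ker\partial_\ell$ is the unramified line and $\ker v_\ell$ is the ordinary line.

The next lemma is standard (\cite[Theorem 3.2]{BD}, \cite[Theorem 6.3]{CH2}).

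\begin{lemma}\label{cheb}
A non-zero $s\in H^1(K,\oT)$ has non-zero localization at infinitely many $n$-admissible primes.
\end{lemma}

\begin{proof}
The commutator subgroup of $G_\Q$ acts on $T$ through all of $\mathrm{SL}_2(\cO)$. In particular, if $E=K(T/\pi^n)$, then $-1\in\Gal(E/K)$, so restriction to $G_E$ is injective on $H^1(K,\oT)$. Let $\tau$ be complex conjugation and choose a sign $\epsilon$ with $s'=s+\epsilon\tau s\neq0$. Choose $\sigma\in G_\Q\smallsetminus G_K$ acting on $T$ as $\epsilon\,\mathrm{diag}(a,1)$, where $a\in\Z_p^\times$ and $a^2\not\equiv1\pmod p$. For $g\in G_E$,
\[
s\bigl((g\sigma)^2\bigr)\equiv s'(g)+s(\sigma^2)\pmod{(\sigma^2-1)\oT}.
\]
The values $s'(g)$ span $\oT$, so this is non-zero for some $g$. Apply Chebotarev's theorem to $g\sigma$.
\end{proof}

From now on, $\Delta/D$ is a product of $n$-admissible primes.

\begin{lemma}\label{local}
Let $\HH$ be a $G_\Q$-stable lattice in a direct sum of self-dual representations of weight $k$ newforms congruent to $f$, of levels $M'\Delta$ with $M'\mid M$. Let $E$ be a completion of some $K_j$ above a prime $q$, and let $\xi\in H^1(E,\HH)$. If $q=p$, assume that $\xi$ is crystalline.
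\begin{enumerate}
\item If $q\neq p$ and the coinvariants $\HH_{I_q}$ are torsion-free, then $\xi$ is unramified.
\item If $q\mid\Delta p$, then $\psi(\xi)$ is ordinary for every equivariant map $\psi:\HH\to T/\pi^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\neq p$, purity and local duality show that $H^1(E,\HH)$ is finite. Since $H^1(I_q,\HH)=\HH_{I_q}(-1)$, part (1) follows.

For $q\mid\Delta p$ the newforms are Steinberg or ordinary at $q$, which gives a saturated submodule $\HH^+$ with quotient $\HH^-$. The group $H^1(E,\HH^-)$ is torsion-free, because $G_E$ acts trivially on $\HH^-$ if $q\neq p$, and $H^0(E,\HH^-/\pi)=0$ if $q=p$. The image of $\xi$ in it is torsion; for $q=p$ this holds because $H^1_f(E,\HH^-\otimes\Q)=0$. So $\xi$ comes from $\HH^+$.

It remains to see that $\psi(\HH^+)\subset T^+/\pi^n$. For $q=p$, compare the characters of inertia. If $q\neq p$ and $\oT$ ramifies at $q$, both modules are the inertia invariants. Otherwise $q^2\not\equiv1\pmod p$, and Frobenius over $K_q$ acts as $q^2$ on $\HH^+$ and as $1$ on $T^-/\pi^n$.
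\end{proof}

In particular, for $\psi$ of indefinite level $\Delta$,
\begin{equation}\label{kappalocal}
\text{$\kappa(\psi)$ is unramified outside $M\Delta p$ and ordinary at the primes dividing $\Delta p$.}
\end{equation}

\subsection{Selmer groups}\label{selmer}
The Selmer groups of $T$ and $A$ over $K_j$ consist of the classes that are ordinary above $Dp$ and unramified elsewhere. Their inverse and direct limits are $\cS$ and $\Sel(K_\infty,A)$.

Over $K_\infty$, the conditions at $v\nmid p$ are vacuous for $T$ and mean local triviality for $A$. For $v\nmid Np$ this follows from purity. For $v\mid M$, the local extension is the unramified $\Z_p$-extension; it kills the unramified classes of $A$, and $H^1(I_v,\bT)$ has no Frobenius invariants. For $v\mid D$, the proof of Lemma \ref{local} shows that all of $H^1(K_v,T)$ is ordinary. The ordinary subgroup of the finite group $H^1(K_v,A)$ is divisible by Kummer theory, so it is zero.

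Kummer theory also shows that $H^1(K_v,T^+)\to H^1(K_v,T^+/\pi^n)$ is onto for $v\mid D$. Thus
\begin{equation}\label{atD}
\text{for $v\mid D$, the image of $H^1(K_v,T)$ in $H^1(K_v,T/\pi^n)$ is the ordinary subgroup.}
\end{equation}

\subsection{Level raising and the two laws}
We quote the following facts on the reduction of Shimura curves.

\begin{theorem}\label{geometry}
Let $\ell\nmid\Delta$ be $n$-admissible.
\begin{enumerate}
\item If $\Delta$ is definite, then $X_{\Delta\ell}$ has a proper regular semistable model over $\Z_{\ell^2}$. Its special fibre is a union of projective lines indexed by $X_\Delta\times\{0,1\}$. Lines of the same type are disjoint, and incidence between the two types is the Hecke correspondence at $\ell$. The point $P_m^\sigma$ reduces to a smooth point of the line $(P_m^\sigma,0)$.
\item If $\Delta$ is indefinite, then $X_\Delta$ has a smooth model over $\Z_{\ell^2}$ with supersingular locus $X_{\Delta\ell}$, and $P_m^\sigma$ reduces to $P_m^\sigma$.
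\item In case \textup{(2)}, the map $\AJ:\MM_{\Delta\ell}\to H^1(\F_{\ell^2},\HH_\Delta)$ of the special fibre is surjective.
\end{enumerate}
The descriptions \textup{(1)} and \textup{(2)} are compatible with level structures and Hecke correspondences away from $\ell$, hence with $\cF$. The Frobenius of $\F_{\ell^2}$ acts on lines, nodes and supersingular points through the centre, hence trivially on the corresponding modules of cycles.
\end{theorem}

Part (1) is the \v Cerednik--Drinfeld theorem (\cite{BC}) and part (2) is the Deuring--Serre description of supersingular points. For the reduction of CM points, up to the conjugation noted in \S\ref{cm}, see \cite[\S\S5, 8, 9]{BD} or \cite[\S3]{Zh}. Part (3) is the form of Ihara's lemma (\cite[Theorem 4]{DT}) established in \cite[Theorem 2.9 and pp.~2315--2316]{Wa}.

\begin{theorem}[Reciprocity laws]\label{laws}
Let $\psi$ be an eigenform of level $\Delta$ modulo $\pi^n$ and let $\ell\nmid\Delta$ be $n$-admissible. There is an eigenform $\psi'$ of level $\Delta\ell$ modulo $\pi^n$ such that, in $R$,
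\begin{enumerate}
\item $\partial_\ell(\kappa(\psi'))\sim\theta(\psi)$ if $\Delta$ is definite;
\item $v_\ell(\kappa(\psi))\sim\theta(\psi')$ if $\Delta$ is indefinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\ell$ splits completely in $K[p^m]/K$, the localization of a class $\kappa(\psi)$ at $\ell$ is the limit of the sums $\sum_\sigma\psi(\AJ(z_m^\sigma))\sigma^{-1}$, where each term is computed over $K_\ell$. So we may treat one cycle at a time.

(2) Let $\psi'$ be the composition
\[
\MM_{\Delta\ell}\xrightarrow{\ \AJ\ }H^1(\F_{\ell^2},\HH_\Delta)\xrightarrow{\ \psi\ }H^1(\F_{\ell^2},T/\pi^n)\simeq\cO/\pi^n.
\]
It is surjective by Theorem \ref{geometry}(3) and the right exactness of $H^1(\F_{\ell^2},-)$. The formula holds because cycle classes commute with specialization.

(1) Let $\mathfrak X$ be the model of $X_{\Delta\ell}$ over $\Z_\ell^{\mathrm{unr}}$ and $Y$ its special fibre. Consider the localization sequence
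\[
H^2_Y(\mathfrak X,\cF(1))\xrightarrow{\ \nabla\ }H^2(\mathfrak X,\cF(1))\longrightarrow H^2(\mathfrak X\smallsetminus Y,\cF(1))\longrightarrow H^3_Y(\mathfrak X,\cF(1)).
\]
The sheaf $\cF$ is constant on each line of $Y$. By purity, the first term is $\MM_\Delta^2$ and the last term embeds in $\bigoplus_P\cF_P(-1)$, the sum being over the nodes. By proper base change, the second term is $H^2(Y,\cF(1))=\MM_\Delta^2$. The map $\nabla$ is the intersection matrix
\[
\nabla=\begin{pmatrix}-(\ell+1)&\ell^{1-k/2}T_\ell\\ \ell^{1-k/2}T_\ell&-(\ell+1)\end{pmatrix}.
\]
Let $\Phi\in G_{K_\ell}$ be a lift of Frobenius. It acts trivially on the first two terms and as $\ell^{-2}$ on the last. Writing $\HH=\HH_{\Delta\ell}$, we obtain
\[
(\coker\nabla)_{\mathfrak m}\simeq H^1(I_\ell,\HH)^{\Phi=1}=(\HH_{I_\ell})^{\Phi=\ell^2}.
\]
The closure of $P_m^\sigma$ in $\mathfrak X$ meets $Y$ transversally, on the line $(P_m^\sigma,0)$. Hence the restriction of $\AJ(Z_m^\sigma)$ to $I_\ell$ corresponds to $(Z_m^\sigma,0)$. By admissibility, $(a,b)\mapsto\psi(a)+\epsilon_\ell\psi(b)$ kills the image of $\nabla$. It thus gives a surjection $\varphi:H^1(I_\ell,\HH)^{\Phi=1}\to\cO/\pi^n$, with the Hecke eigenvalues of $f$, such that
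\[
\varphi(\AJ(Z_m^\sigma))=\psi(Z_m^\sigma).
\]

We now lift $\varphi$ to an eigenform. Let $\TT\subset\mathrm{End}(\HH)$ be the reduced local algebra generated by the $T_q$ with $q\nmid M\Delta\ell p$, and let $\rho$ be the associated self-dual representation of rank $2$ over $\TT$ (\cite[Th\'eor\`eme 3]{Car}). As $\oT$ is absolutely irreducible, $\TT[G_\Q]\to\mathrm{End}_\TT(\rho)$ is onto. Its kernel kills $\HH\otimes\Q$, hence $\HH$. By Morita equivalence, $\HH=\rho\otimes_\TT W$ for a module $W$, through which $\TT_{\Delta\ell}$ acts.

The eigenvalues $1$ and $\ell^2$ of $\Phi$ on $\rho$ are distinct modulo $p$. So $W\simeq\HH^{\Phi=\ell^2}$, and this module surjects onto $(\HH_{I_\ell})^{\Phi=\ell^2}$. We may therefore view $\varphi$ as a surjection $W\to\cO/\pi^n$. It follows that the eigenvalues of $f$ define a homomorphism $\TT\to\cO/\pi^n$, and $\rho\otimes_\TT\cO/\pi^n\simeq T/\pi^n$ because the traces agree (\cite[Th\'eor\`eme 1]{Car}). Then
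\[
\psi'=1\otimes\varphi:\rho\otimes_\TT W\longrightarrow T/\pi^n
\]
is an eigenform, and it induces a unit multiple of $\varphi$ on $H^1(I_\ell,-)^{\Phi=1}$.
\end{proof}

\subsection{Theta elements modulo $\pi$}
The remaining results that we quote concern definite algebras.

\begin{theorem}\label{inputs}
Let $\Delta$ be definite.
\begin{enumerate}
\item The linear maps $\MM_\Delta\to\overline\F$ with the Hecke eigenvalues of $f$ form a space of dimension at most $1$.
\item There is a newform $h\in S_k(\Gamma_0(M_0\Delta))$ with $a_q(h)\equiv a_q(f)$ for all $q\nmid M\Delta$.
\item The reduction $\bar\theta(h)$ of $\theta(h)$ over $\overline\F$ is non-zero.
\item If the Bloch--Kato Selmer group $\Sel(K,A_h)$ of $h$ is trivial, then $\theta(h)$ is a unit.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition 6.8]{CH1} (also \cite[Proposition 6.1]{Chi}), combined with the self-duality of $\MM_\Delta$. The operators $U_q$ with $q\mid\Delta$ can be omitted there, since $\oT$ determines their eigenvalues by Assumption \ref{ass}(3). Part (2) is level lowering followed by level raising (\cite{Dia}, \cite{DT}); the congruence at $q=p$ is read from $\oT|_{G_{\Q_p}}$, as $k<p$. Part (3) is \cite[Theorem C]{CH1}.

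Part (4) comes from the \emph{cyclotomic} main conjecture for $h$ and for its twist by $K$ (\cite{Ka}, \cite{SU}; see \cite[Remark 1]{CH1} or \cite[Theorem A]{Xu} for the removal of the condition on $k$ in \cite{SU}). That theorem implies that the valuation of $L(h/K,k/2)$, divided by the canonical period, is the length of $\Sel(K,A_h)$ plus the sum of the Tamagawa exponents (\cite[Theorem 4.5]{Wa}). The exponents at $M_0$ vanish. Those at $\Delta$ add up to the valuation of the ratio of the Gross period to the canonical period (\cite{KO}, \cite[\S4]{Wa}). So the central value divided by the Gross period is a unit. By \cite[Theorem A]{CH1}, it is the square of the augmentation of $\theta(h)$, up to factors that are units because $4\leq k<p$.

Choose a prime $v$ above each $q\mid M_1$ and put
\[
\cE=\prod_{q\mid M_1}(1-\epsilon_q\sigma_v)\in\Lambda/\pi.
\]
This element is non-zero. Since $\sigma_{\bar v}=\sigma_v^{-1}$, it is independent of the choices up to a unit.

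\begin{lemma}\label{modpi}
If $\psi$ is an eigenform of definite level $\Delta$, then $\theta(\psi)$ modulo $\pi$ is a unit multiple of $\cE\,\bar\theta(h)$. In particular, $\theta(\psi)\not\equiv0\pmod\pi$.
\end{lemma}

\begin{proof}
Start with the reduction $\phi$ of $\psi_h$ and add the primes $q\mid M_1$ to the level one at a time. At each step, replace $\phi$ by $\delta_1^*\phi-\epsilon_q\delta_q^*\phi$, where $\delta_1,\delta_q$ are the degeneracy maps. The correspondences at $q$, without the factor $q^{k/2-1}$, satisfy
\[
U\delta_1^*=\delta_1^*T-\delta_q^*,\qquad U\delta_q^*=q\delta_1^*,\qquad T\phi=\epsilon_q(q+1)\phi.
\]
So the new functional has $U$-eigenvalue $\epsilon_q$. The two degeneracy maps send $Z_m$ to $Z_m$ and to its conjugate by a Frobenius above $q$. Hence the theta element is multiplied by $1-\epsilon_q\sigma_v^{\pm1}$.

We end with a functional on $\MM_\Delta$ that has the eigenvalues of $f$ and whose theta element is a unit multiple of $\cE\bar\theta(h)\neq0$. It is therefore non-zero, and by Theorem \ref{inputs}(1) it is proportional to $\psi$ modulo $\pi$.
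\end{proof}

\begin{remark}
Assumption \ref{ass} allows a prime $q\mid M_1$ with $\epsilon_q=1$. In that case Lemma \ref{modpi} shows that no $\theta(\psi)$ is a unit, so the primitivity asserted in \cite[\S6.3.3]{LPV} is not available. Proposition \ref{minors}(3) below takes its place. The primes of $M_1$ are also the subject of \cite{KPW}.
\end{remark}

\section{Anticyclotomic Iwasawa main conjectures}

\subsection{Cramer's rule}
A pair $(x,y)$ of $r\times r$ matrices is \emph{isotropic} if ${}^tx\,y+{}^ty\,x=0$. For $S\subset\{1,\dots,r\}$, let $(x^S,y^S)$ be obtained by exchanging the rows $x_i$ and $y_i$ for all $i\in S$. This pair is again isotropic. Put $d_S=\det x^S$, and write $S\triangle i$ for $S$ with the element $i$ added or removed.

\begin{lemma}\label{cramer}
Let $(x,y)$ be an isotropic pair over a local ring.
\begin{enumerate}
\item Suppose that $x^Sz=0$ and that the vector $w=y^Sz$ has a unit entry. Then $d_S=0$, and the ideal of $(r-1)$-minors of $x^S$ has a generator $e$ such that
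\[
d_{S\triangle i}=e\,w_i^2\qquad\text{for all }i.
\]
\item If some $r$-minor of the $2r\times r$ matrix $\binom xy$ is a unit, then some $d_S$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Isotropy gives ${}^tw\,x^S=0$. Both $z$ and $w$ have a unit entry, so there are invertible matrices $g$ and $g'$ with first column $z$ and first row ${}^tw$, respectively. The first row and the first column of $g'x^Sg$ vanish, so only its $(1,1)$ cofactor can be non-zero. Hence $d_S=0$ and $\adj(x^S)=e\,z\,{}^tw$ for some $e$, which generates the ideal of $(r-1)$-minors. Expanding along the $i$-th row gives $d_{S\triangle i}=(y^S\adj(x^S))_{ii}=e\,w_i^2$.

(2) We may work over the residue field. Choose $S$ so that the $x_i$ with $i\notin S$ form a basis of the row space of $x$. If $x^Sz=0$, then $xz=0$ and $y_iz=0$ for $i\in S$. Isotropy gives $\sum_{i\notin S}(y_iz)\,x_i=0$, so $yz=0$. Thus $z=0$.
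\end{proof}

\subsection{Selmer complexes}
We use the formalism of \cite{Nek3}. Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $Np$. Define local conditions $U_v^+\to\RG(K_v,\bT)$ by
\[
U_v^+=\begin{cases}
\RG(K_v,T^+\otimes\Lambda)&\text{if }v\mid p,\\
\RG(G_{K_v}/I_v,T^+\otimes\Lambda)&\text{if }v\mid M,\\
\tau_{\leq1}\RG(K_v,\bT)=(H^1(K_v,T)\otimes\Lambda)[-1]&\text{if }v\mid D.
\end{cases}
\]
Let $U_v^-$ be their cones, and put
\[
C=\mathrm{Cone}\Bigl(\RG(G,\bT)\longrightarrow\bigoplus_{v\mid Np}U_v^-\Bigr)[-1].
\]
All these complexes are perfect. By \eqref{atp}, no $U_v^+$ has cohomology in degrees $\geq2$. Poitou--Tate duality and \S\ref{selmer} give
\begin{equation}\label{cohC}
H^1(C)=\cS,\qquad H^2(C)=\cX.
\end{equation}

Let $W$ be a finite $\Lambda$-module. Then $U_v^-\otimes W$ has no cohomology in negative degrees, and its $H^0$ is as follows.
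\begin{itemize}
\item For $v\mid p$ it is zero, by \eqref{atp}.
\item For $v\mid D$ it is zero, since $U_v^-=(H^2(K_v,T)\otimes\Lambda)[-2]$ and $\cO$ has global dimension $1$.
\item For $v\mid q\mid M$ it is the module of Frobenius invariants of
\[
(T\otimes W)^{I_v}/(T^+\otimes W)=T^-\otimes W[\pi^{t_q}],
\]
where $t_q$ is the largest integer such that $T/\pi^{t_q}$ is unramified at $q$.
\end{itemize}
So all these groups are killed by the \emph{open} ideal $\fa=\prod_{v\mid M}(\pi^{t_q},1-\epsilon_q\sigma_v)$ of $\Lambda$.

Put $r=1+\dim_\F H^1(G,\oT)$. Neither $r$ nor $\fa$ depends on $n$. Now fix $n$. By Lemma \ref{cheb} there are distinct $n$-admissible primes $\ell_1,\dots,\ell_r$ such that $H^1(G,\oT)$ injects into $\bigoplus_iH^1(K_{\ell_i},\oT)$. Define $G'$ like $G$, allowing ramification at the $\ell_i$ too. A class that is trivial at the $\ell_i$ is unramified there, so
\begin{equation}\label{inj}
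H^1(G',\oT)\longrightarrow\bigoplus_iH^1(K_{\ell_i},\oT)\quad\text{is injective.}
\end{equation}
Let $C'$ be the Selmer complex of the $G'$-module $\bT/\pi^n$, with the conditions $U_v^+\otimes R$ at $v\mid Np$ and the relaxed conditions $\tau_{\leq1}\RG(K_{\ell_i},\bT/\pi^n)$ at the $\ell_i$. These truncations commute with base change, because the local cohomology is free. Put $H=H^1(C')$ and
\[
x=(\partial_{\ell_i})_i:H\longrightarrow R^r,\qquad y=(v_{\ell_i})_i:H\longrightarrow R^r.
\]

\begin{proposition}\label{free}\leavevmode
\begin{enumerate}
\item $H$ is free of rank $r$ over $R$, and $C'\simeq H[-1]$.
\item $C\otimes R\simeq[H\xrightarrow{x}R^r]$, in degrees $1$ and $2$.
\item After scaling the $v_{\ell_i}$ by units, the pair $(x,y)$ is isotropic.
\item The ideal of $r$-minors of $\binom xy$ contains $\fa^rR$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It suffices to compute the cohomology of $C'\otimes\F$. Since $H^0(K,\oT)=0$, it vanishes in degrees $\leq0$ and, by duality, in degrees $\geq3$. Its $H^2$ is dual to a subgroup of the kernel of \eqref{inj}, so it vanishes too. The global term and the sum of the cones at $p$ both have Euler characteristic $-2$. The cone at $v\mid N$ has Euler characteristic $0$, and the cone at $\ell_i$ has Euler characteristic $1$. So $H^1(C'\otimes\F)$ has dimension $r$.

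(2) Imposing the unramified condition at the $\ell_i$ gives back $C\otimes R$. The cone of the map from the unramified condition to the relaxed one is $R[-1]$, via $\partial_{\ell_i}$.

(3) The pairing $(t\otimes\lambda,t'\otimes\lambda')\mapsto\det(t,t')\lambda\lambda'^*$ on $\bT/\pi^n$ induces perfect Hermitian pairings $\langle\ ,\ \rangle_v$ on the local $H^1$. Complex conjugation acts on $\bT$ as $\tau\otimes*$, and $\langle\tau a,\tau b\rangle_{\bar v}=\langle a,b\rangle_v^*$. Hence, for each rational prime $q$,
\begin{equation}\label{form}
[a,b]_q=\sum_{v\mid q}\langle a,\tau b\rangle_v
\end{equation}
is a perfect symmetric $R$-bilinear form on $\bigoplus_{v\mid q}H^1(K_v,\bT/\pi^n)$. For $a,b\in H$, global reciprocity gives $\sum_q[a,b]_q=0$. The terms with $q\notin\{\ell_1,\dots,\ell_r\}$ vanish, since there $a$ and $\tau b$ are both unramified or both ordinary (see \eqref{atD}). At $\ell_i$ the unramified and the ordinary lines are isotropic, so after scaling $[a,b]_{\ell_i}=x_i(a)y_i(b)+y_i(a)x_i(b)$.

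(4) Let $W$ be a finite $R$-module. The functor $W\mapsto H^1(K_{\ell_i},T\otimes W)=W^2$ is exact, so \eqref{inj} extends to $T\otimes W$ by induction on the length of $W$. Hence the kernel of
\[
\tbinom xy:H\otimes W=H^1(C'\otimes W)\longrightarrow W^{2r}
\]
comes from $\bigoplus_vH^0(U_v^-\otimes W)$ and is killed by $\fa$. This kernel is $\Hom_R(W_0,W)$, where $W_0$ is the cokernel of the transpose of $\binom xy$. Letting $W$ run over the finite quotients of $W_0$, we get $\fa W_0=0$. As $W_0$ has $r$ generators, $\fa^rR\subset\Fitt_0(W_0)$.
\end{proof}

\subsection{Minors and theta elements}
Fix a basis of $H$, so that the $d_S\in R$ are defined. Call $S$ definite or indefinite according as $\Delta_S=D\prod_{i\in S}\ell_i$ is. Let $\psi_\emptyset$ be $\psi_f$ modulo $\pi^n$. For $S\neq\emptyset$, construct an eigenform $\psi_S$ of level $\Delta_S$ from $\psi_{S\smallsetminus\{\max S\}}$ by Theorem \ref{laws}. Write $\theta_S=\theta(\psi_S)$ or $\kappa_S=\kappa(\psi_S)$.

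Joining each $S\neq\emptyset$ to $S\smallsetminus\{\max S\}$ makes the subsets of $\{1,\dots,r\}$ into a tree. Every edge joins an indefinite $S$ to a definite $S\triangle i$, and in both cases of Theorem \ref{laws} the law along this edge reads
\begin{equation}\label{edge}
(y^S\kappa_S)_i\sim\theta_{S\triangle i}.
\end{equation}

\begin{proposition}\label{minors}\leavevmode
\begin{enumerate}
\item If $S$ is indefinite, then $d_S=0$.
\item If $S$ and $S'$ are definite, then $\theta_S^2\,d_{S'}\sim\theta_{S'}^2\,d_S$ in $R$.
\item If $S$ is definite, then $d_S\sim\theta_S^2$ in $\Lambda/\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be a topological generator of $\Gal(K_\infty/K)$. The ring $R'=R[1/(\gamma-1)]$ contains $R$ and is local with maximal ideal $(\pi)$. By Lemma \ref{modpi}, every $\theta_S$ is a unit of $R'$.

Let $S$ be indefinite. By \eqref{kappalocal} and \eqref{atD}, $\kappa_S$ satisfies the local conditions of $C'$ away from $M$. For $v\mid M$ the group $H^1(K_v,\bT/\pi^n)$ is finite, so it is killed by a power of $\gamma-1$. Thus $\kappa_S$ defines a vector of $H\otimes R'$, and $x^S\kappa_S=0$ by \eqref{kappalocal}. Since $S$ lies on an edge, \eqref{edge} shows that Lemma \ref{cramer}(1) applies over $R'$. It gives $d_S=0$, and it shows that $d_{S'}/\theta_{S'}^2$ is the same, up to $R^\times$, for all the neighbours $S'$ of $S$. As the tree is connected, (1) and (2) follow.

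By (2) and Lemma \ref{modpi}, it is enough to prove (3) for one $S$. Reduce everything modulo $\pi$, so that $R=\Lambda/\pi$. At each $v\mid M_1$, enlarge the local condition of $C'$ to $\RG(G_{K_v}/I_v,\oT\otimes R)$. The proof of Proposition \ref{free} applies to the new complex with $\fa=(1)$. It gives a free module $H^\circ$ of rank $r$ and an isotropic pair with minors $d_S^\circ$. Comparing the two complexes, we get an exact sequence
\[
0\longrightarrow H\longrightarrow H^\circ\longrightarrow\bigoplus_{v\mid M_1}R/(1-\epsilon_q\sigma_v)\longrightarrow0.
\]
Hence $d_S\sim\cE^2d_S^\circ$ for all $S$. By Lemma \ref{cramer}(2), we can choose $S$ with $d_S^\circ$ a unit. Then $d_S\sim\cE^2\neq0$, so $S$ is definite by (1).

The space $H^\circ\otimes\F$ consists of the classes in $H^1(G',\oT)$ that are unramified at $M$ and ordinary at $Dp$. As $d_S^\circ$ is a unit, no non-zero class in $H^1(K,\oT)$ is ordinary at $\Delta_Sp$ and unramified elsewhere.

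Let $h$ be the newform of Theorem \ref{inputs} for $\Delta_S$, with lattice $T_h$ and uniformizer $\pi_h$. The group $\Sel(K,A_h)[\pi_h]$ consists of the classes in $H^1(K,T_h/\pi_h)$ that lift locally everywhere to $H^1_f(K_v,T_h)$. By Lemma \ref{local}, these classes are ordinary at $\Delta_Sp$ and unramified elsewhere; at $q\mid M_0$ the module $(T_h)_{I_q}$ is torsion-free because $\oT$ ramifies. Therefore $\Sel(K,A_h)=0$. So $\theta(h)$ is a unit, and Lemma \ref{modpi} gives $\theta_S\sim\cE$. Thus $d_S\sim\theta_S^2$.
\end{proof}

\subsection{Passage to the limit}\label{limit}
By Proposition \ref{free}(2), $C$ is represented by a complex $[\Lambda^a\to\Lambda^a]$ in degrees $1$ and $2$. So $\cS$ is a saturated submodule of $\Lambda^a$, of the same rank as $\cX$.

If $D$ is indefinite, let $J\subset\Lambda$ be the ideal generated by the coordinates of $\kappa_\infty\in\Lambda^a$, and let $\kappa\in\ker x\subset H$ be the image of $\kappa_\infty$. An ideal $J'$ contains $J$ exactly when $\kappa_\infty$ vanishes in $H^1(C\otimes\Lambda/J')$. This criterion does not depend on the two-term complex used, so the coordinates of $\kappa$ generate $JR$.

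Now let $n$ vary. For each $n$, lift $x$, $y$, the $\theta_S$ and $\kappa$ arbitrarily to $\Lambda$. The size $r$ is fixed and $\Lambda$ is compact. So these lifts converge along a subsequence, together with the units implicit in \eqref{edge} and Proposition \ref{minors}. From here on the same letters denote the limits. Any identity, or inclusion of ideals, that holds for every $n$ holds for the limits modulo every open ideal, and hence in $\Lambda$. In particular:
\begin{enumerate}
\item[(a)] $(x,y)$ is isotropic and the three statements of Proposition \ref{minors} hold, with $\Lambda$ in place of $R$;
\item[(b)] the ideal of $r$-minors of $\binom xy$ contains $\fa^r$, so it lies in no prime of height $1$;
\item[(c)] $\Fitt_j(\coker x)=\Fitt_j(\cX)$ for all $j$;
\item[(d)] if $D$ is definite, then $\theta_\emptyset=\theta(f)$;
\item[(e)] if $D$ is indefinite, then $x\kappa=0$, $y_i\kappa\sim\theta_{\{i\}}$ for all $i$, and the coordinates of $\kappa$ generate $J$.
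\end{enumerate}

\begin{proposition}\label{key}
For every definite $S$ we have $d_S\sim\theta_S^2$ in $\Lambda$.
\end{proposition}

\begin{proof}
Let $\fP$ be a prime of height $1$. By (b) and Lemma \ref{cramer}(2) over $\Lambda_\fP$, some $d_S$ lies outside $\fP$, and this $S$ is definite. In particular the $d_S$ are not all zero. So Proposition \ref{minors}(2) gives a $\varrho\in\mathrm{Frac}(\Lambda)$ with $\theta_S^2\in\varrho\,d_S\Lambda^\times$ for all definite $S$. The choice of $S$ just made shows that $\varrho\in\Lambda_\fP$ for every $\fP$, so $\varrho\in\Lambda$. Finally, take $S$ with $\pi\nmid d_S$. Proposition \ref{minors}(3) gives $\varrho\,d_S\sim d_S$ in the domain $\Lambda/\pi$. Hence $\varrho$ is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By (c), (d) and Proposition \ref{key},
\[
\Fitt_0(\cX)=(d_\emptyset)=(\theta(f)^2),
\]
and this ideal is non-zero by Lemma \ref{modpi}. So $\cX$ is torsion, $\cS=0$ and $\cchar_\Lambda(\cX)=(\theta(f)^2)$. Complex conjugation acts $*$-semilinearly on $\cX$, so this ideal is stable under $*$. Since $\Lambda$ is factorial, $\theta(f)\sim\theta(f)^*$, and therefore $\theta(f)^2\sim\mathcal L_{\mathfrak p}(f)$.\qed

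\subsection{Proof of Theorem \ref{B}}\label{proofB}
Theorem \ref{laws}(2) and Lemma \ref{modpi} show that $\kappa_\infty\neq0$. As $\cS\subset\Lambda^a$, this class is not torsion. Let $\lambda\neq0$ be the greatest common divisor of $J$. By (e) we can write $\kappa=\lambda z$, where $z\in\Lambda^r$ has coprime entries and $xz=0$.

Let $\fP$ be a prime of height $1$. By (b), the vector $\binom xyz$ is non-zero modulo $\fP$, so $y_iz$ is a unit of $\Lambda_\fP$ for some $i$. Apply Lemma \ref{cramer}(1) over $\Lambda_\fP$ with $S=\emptyset$. By (c), it shows that $\Fitt_0(\cX)=0$ and that $\Fitt_1(\cX)_\fP$ has a generator $e$ with
\[
e\,(y_iz)^2=d_{\{i\}}\sim\theta_{\{i\}}^2\sim\lambda^2(y_iz)^2.
\]
Hence
\begin{equation}\label{fitt1}
\Fitt_1(\cX)_\fP=\lambda^2\Lambda_\fP\qquad\text{for every }\fP.
\end{equation}
It follows that $\cX$ has rank $1$ and that $\cchar_\Lambda(\cX_{\mathrm{tors}})=(\lambda^2)$. Then $\cS$ is a saturated submodule of $\Lambda^a$ of rank $1$, so it is generated by $\kappa_\infty/\lambda$. Thus $\cS/\Lambda\kappa_\infty\simeq\Lambda/(\lambda)$.\qed

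\section{The Iwasawa--Greenberg main conjecture}

Assume that $D$ is indefinite and that $p=\wp\bar\wp$ splits in $K$.

\subsection{The $p$-adic $L$-function $\LBDP$}
By \eqref{atp}, the modules $H^1(K_\wp,T^\pm\otimes\Lambda)$ are free of rank $1$, and $H^1(K_\wp,\bT)$ is an extension of one by the other. Choose coordinates $(s,t)$ on it such that the ordinary line is $t=0$.

We use the same analytic input as \cite{LPV}. After extending scalars, Perrin-Riou's big logarithm maps the ordinary line injectively to $\Lambda^{\mathrm{unr}}$, with pseudo-null cokernel (\cite[Theorem 8.2.3]{KLZ}; compare \cite[Theorem A.1]{Cas}). It sends the localization of $\kappa_\infty$ to a unit multiple of $\LBDP$. This is the explicit reciprocity law of \cite[Theorem 5.7]{CaH} and \cite[Theorem 7.2]{Mag}, combined with the comparison of classical and generalized Heegner cycles in \cite[\S4.1]{BDP}. Moreover, $\LBDP\neq0$ by \cite{Bu}. Thus
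\begin{equation}\label{bdp}
s(\kappa_\infty)\Lambda^{\mathrm{unr}}=(\LBDP)\neq0.
\end{equation}

\subsection{Proof of Theorem \ref{C}}
The form \eqref{form} puts $H^1(K_\wp,\bT)$ and $H^1(K_{\bar\wp},\bT)$ in duality, and each ordinary line is the annihilator of the other. Choose coordinates $(\bar s,\bar t)$ at $\bar\wp$ in which this duality is $s\bar t+t\bar s$. The ordinary line at $\bar\wp$ is then $\bar t=0$.

Remove the conditions at $\wp$ and $\bar\wp$ from $C'$. This replaces $H$ by an extension of $R^2$ by $H$, the map to $R^2$ being $(t,\bar t)$. On this free module of rank $r+2$, extend $(x,y)$ by the rows
\[
(x_{r+1},y_{r+1})=(t,\bar s),\qquad(x_{r+2},y_{r+2})=(\bar t,s).
\]
The extended pair is isotropic, by the proof of Proposition \ref{free}(3), and $\coker x$ is still $\cX/\pi^n$. The last two rows of $x^{\{r+2\}}$ are $t$ and $s$. So this matrix represents the Selmer complex with the zero condition at $\wp$ and no condition at $\bar\wp$, and by duality its cokernel is $\cX_{\emptyset,0}/\pi^n$.

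Pass to the limit as in \S\ref{limit}, using bases that extend those of $H$. For each prime $\fP$ of height $1$, apply Lemma \ref{cramer}(1) to the vector $z$ of \S\ref{proofB}. With \eqref{fitt1}, it gives
\[
d_{\{r+2\}}\sim\lambda^2s(z)^2=s(\kappa_\infty)^2\qquad\text{in }\Lambda_\fP.
\]
Therefore $\Fitt_0(\cX_{\emptyset,0})=(d_{\{r+2\}})=(s(\kappa_\infty)^2)$, and the theorem follows from \eqref{bdp}.\qed

\end{document}
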